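# A short proof that the tangential Bayes denoiser is nearly Bayes, with the sharp rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaffe, Santoro and Sen showed that, for Riemannian Gaussian noise of scale $\sigma$ on a compact manifold, the tangential Bayes denoiser has risk within $O(\sigma^5)$ of the Bayes risk. We give a short proof from textbook facts about the exponential map. It uses no curvature expansion, no optimality equation and no theory of Fréchet means, and it yields the stronger bound $O(\sigma^8)$. In two supplements we show that the exponent $8$ is sharp and give a short proof of their finite-sample bound for the empirical denoiser.

## 1. Introduction

Let $M$ be a smooth compact connected Riemannian manifold without boundary, with dimension $m$, distance $d$ and diameter $D$. Integrals over $M$ are with respect to volume. A latent point $\Theta\in M$ has density $g$. Given $\Theta=\theta$, the measurement $X\in M$ has density

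$$
p(x\mid\theta)=\frac{(2\pi\sigma^2)^{-m/2}}{z(\theta)}\exp\Big(-\frac{d^2(x,\theta)}{2\sigma^2}\Big),
$$

where $z(\theta)=z_\sigma(\theta)$ is the normalizing factor. The marginal density of $X$ is $f(x)=\int p(x\mid\theta)g(\theta)\,d\theta$. Write $\mathbb E_x$ for expectation given $X=x$, and put

$$
\Phi_x(y)=\mathbb E_x\,d^2(y,\Theta),\qquad V=\operatorname{Log}_x\Theta,\qquad \mu=\mu(x)=\mathbb E_xV .
$$

A denoiser is a measurable map $\delta:M\to M$, and its risk is

$$
R(\delta)=\mathbb E\,d^2(\delta(X),\Theta)=\int\Phi_x(\delta(x))f(x)\,dx .
$$

The *Bayes denoiser* $\delta_B(x)$ is a minimizer of $\Phi_x$, that is, a posterior Fréchet mean. The *tangential Bayes denoiser* is $\delta_T(x)=\operatorname{Exp}_x\mu(x)$. It can be estimated from data because $\mu=\sigma^2\nabla\log f$ (see Section 4).

### Previous results

The main oracle theorem of Jaffe, Santoro and Sen is the following. To my knowledge, theirs is the best bound known and the only proof.

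> **Theorem** ([1, Theorem 3.8]). If $g$ is strictly positive and $C^1$, then $0\le R(\delta_T)-R(\delta_B)=O(\sigma^5)$ as $\sigma\to0$.

Their proof passes through three lemmas and two propositions. After estimating posterior moments, it expands $d^2$ to fourth order in terms of sectional curvature. It differentiates that expansion to get an optimality equation for $\delta_B$ and iterates the resulting implicit inequality. It then invokes a continuity theorem for Fréchet means, bootstraps to a rate for $\delta_B$, and finally expands the two risks separately.

Pennec [2] had earlier expanded the Fréchet mean around the tangent mean for distributions supported in a small convex set. That hypothesis fails here, because the posterior has full support. Butler and Levit [3] expanded Bayes risks on manifolds in a different model, with Gaussian noise in an ambient Euclidean space.

### What is new

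**Theorem 1.** *Suppose that $g>0$ and that $\log g$ is $L$-Lipschitz. There are $C,\sigma_0>0$, depending only on $M$ and $L$, such that for every $\sigma\le\sigma_0$, every $x\in M$ and every minimizer $y$ of $\Phi_x$,*

$$
0\le\Phi_x(\delta_T(x))-\Phi_x(y)\le C\sigma^8,\qquad d(\delta_T(x),y)\le C\sigma^4 .
$$

*In particular, $0\le R(\delta_T)-R(\delta_B)\le C\sigma^8$.*

A positive $C^1$ density on $M$ has a Lipschitz logarithm, so this contains the theorem above. The distance bound corresponds to [1, Proposition 3.7]. There it is the hardest intermediate step, and here it is a by-product.

The whole proof is in Section 2. It makes three simplifications.

1. We extend the Jacobian of $\operatorname{Exp}_x$ by zero. One formula then gives all the posterior moments, with no splitting of integrals.
2. We replace the curvature expansion by the observation that $d^2(\operatorname{Exp}_xv,\operatorname{Exp}_xw)-|v-w|^2$ vanishes to second order at $v=0$ and at $w=0$.
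3. We compare two values of $\Phi_x$ directly. One quadratic inequality replaces the optimality equation, the iteration and the bootstrap. The triangle inequality replaces the continuity theorem.

As in [1], we work in normal coordinates and use the symmetry of the Gaussian. The third step is the familiar "basic inequality" of M-estimation.

Sections 3 and 4 are not needed for Theorem 1. Section 3 finds the exact coefficient of $\sigma^8$. Section 4 reproves the other main upper bound of [1], its Theorem 3.17. We do not revisit the minimax lower bound of [1] for the circle. No result of [1] is used in any proof.

### Standard facts

We use the following facts; see [4, Chapters 5, 6 and 10].

**(G1)** $\operatorname{Exp}_x$ maps an open set $U_x\subset T_xM$ diffeomorphically onto the complement of the cut locus of $x$, which has volume zero. Its inverse is $\operatorname{Log}_x$, and $|\operatorname{Log}_xy|=d(x,y)$. There is $\varepsilon>0$ such that $\{|v|\le3\varepsilon\}\subset U_x$ for all $x$.

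**(G2)** $\operatorname{Exp}$ is smooth on $TM$, and the differential of $\operatorname{Exp}_x$ at $0$ is the identity. Its Jacobian at $v$ is $1+O(|v|^2)$, uniformly for $x\in M$ and $|v|\le D$.

**(G3)** If $y$ is not in the cut locus of $x$, then $d^2$ is smooth near $(x,y)$ and $\nabla_xd^2(x,y)=-2\operatorname{Log}_xy$.

In Sections 2 and 3, $\sigma$ is sufficiently small. The threshold for $\sigma$ and the constants in $\lesssim$ and $O(\cdot)$ depend only on $M$, $L$ and the order of the moment considered. They never depend on $x$.

## 2. Proof of Theorem 1

### Step 1. Posterior moments

Let $J_x$ be the Jacobian of $\operatorname{Exp}_x$ on $U_x$, extended by zero to $T_xM$. It is bounded, and

$$
|J_x(v)-1|\lesssim\min(1,|v|^2)\le |v|\qquad\text{for all }v\in T_xM .
$$

On $U_x$ this is (G2), and off $U_x$ it holds because $|v|>3\varepsilon$. Let $\xi$ be a standard Gaussian vector in $T_xM$. For any continuous $\varphi$, the substitution $\theta=\operatorname{Exp}_xv$ gives

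$$
(2\pi\sigma^2)^{-m/2}\int\varphi(\operatorname{Log}_x\theta)\exp\Big(-\frac{d^2(x,\theta)}{2\sigma^2}\Big)d\theta=\mathbb E\big[\varphi(\sigma\xi)J_x(\sigma\xi)\big]. \tag{1}
$$

Taking $\varphi=1$ shows that $z=1+O(\sigma^2)$ uniformly on $M$. By (1) and Bayes' rule,

$$
\mathbb E_x\varphi(V)=\frac{\mathbb E[\varphi(\sigma\xi)H]}{\mathbb EH},\qquad
H=\frac{g(\operatorname{Exp}_x\sigma\xi)}{g(x)}\cdot J_x(\sigma\xi)\cdot\frac1{z(\operatorname{Exp}_x\sigma\xi)} . \tag{2}
$$

Each of the three factors of $H$ is bounded and equals $1+O(\sigma(1+|\xi|))$. For the first factor, this is the Lipschitz hypothesis. Hence $H\lesssim1$, $|H-1|\lesssim\sigma(1+|\xi|)$ and $\mathbb EH\ge\frac12$. Since $\mathbb E\xi=0$,

$$
|\mu|=\frac{\sigma\,|\mathbb E[\xi(H-1)]|}{\mathbb EH}\lesssim\sigma^2,
\qquad
\mathbb E_x|V|^k\lesssim\sigma^k\quad(k\ge1). \tag{3}
$$

### Step 2. The non-Euclidean part of the loss

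For $v,w\in T_xM$, let

$$
e(v,w)=d^2(\operatorname{Exp}_xv,\operatorname{Exp}_xw)-|v-w|^2 .
$$

We claim that, for $|v|\le D$ and $|a|,|b|\le\varepsilon$,

$$
|e(v,a)-e(v,b)|\lesssim|v|^2\,(|a|+|b|)\,|a-b|+|v|^8 . \tag{4}
$$

If $|v|>\varepsilon$, this holds because the left side is bounded and $|v|^8>\varepsilon^8$. This case disposes of the cut locus.

On $\{|v|,|w|\le\varepsilon\}$ the two points are within $2\varepsilon$ of each other, so $e$ is smooth. By compactness, its derivatives of each order are bounded uniformly in $x$. By (G1)–(G3),

$$
e(0,w)=0,\qquad\nabla_ve(0,w)=-2w+2w=0 .
$$

Differentiating these identities twice in $w$ shows that $\nabla_w^2e$ and its first $v$-derivatives vanish at $v=0$. Taylor's theorem in $v$ gives $\|\nabla_w^2e(v,w)\|\lesssim|v|^2$. Since $e$ is symmetric, we also have $\nabla_we(v,0)=0$. Therefore $|\nabla_we(v,w)|\lesssim|v|^2|w|$. Integrating along the segment from $a$ to $b$ proves (4).

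### Step 3. Comparing the two values

Let $y$ minimize $\Phi_x$. Averaging $d^2(x,y)\le2d^2(x,\Theta)+2d^2(y,\Theta)$ gives

$$
d^2(x,y)\le2\Phi_x(x)+2\Phi_x(y)\le4\Phi_x(x)=4\,\mathbb E_x|V|^2\lesssim\sigma^2 .
$$

So $b=\operatorname{Log}_xy$ is defined, and $|b|,|\mu|\le\varepsilon$. For every $w\in T_xM$, the Euclidean identity $\mathbb E_x|V-w|^2=\mathbb E_x|V-\mu|^2+|w-\mu|^2$ gives

$$
\Phi_x(\operatorname{Exp}_x\mu)-\Phi_x(\operatorname{Exp}_xw)=-|w-\mu|^2+\mathbb E_x\big[e(V,\mu)-e(V,w)\big]. \tag{5}
$$

Take $w=b$ and put $t=|b-\mu|$, so that $|\mu|+|b|\lesssim\sigma^2+t$. By (3), (4) and (5), there is a constant $K$ such that

$$
\begin{aligned}
0\le\Phi_x(\delta_T(x))-\Phi_x(y)&\le-t^2+K\sigma^2(\sigma^2+t)\,t+K\sigma^8\\
&\le-\tfrac12t^2+(K^2+K)\sigma^8 .
\end{aligned}
$$

The last line uses $K\sigma^2\le\frac14$ and $K\sigma^4t\le\frac14t^2+K^2\sigma^8$.

This proves the first bound of Theorem 1. It also forces $t\lesssim\sigma^4$, and $d(\delta_T(x),y)\lesssim t$ by (G2). Integrating the first bound against $f$ gives the risk bound. $\qquad\blacksquare$

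## 3. Supplement: the exponent 8 is sharp

Regard the Ricci tensor $\operatorname{Ric}$ as a symmetric operator on each tangent space.

**Theorem 2.** *If $g$ is strictly positive and $C^1$, then*

$$
\lim_{\sigma\to0}\frac{R(\delta_T)-R(\delta_B)}{\sigma^8}=\frac19\int|\operatorname{Ric}\nabla\log g|^2\,g\,dx .
$$

On the unit sphere $\mathbb S^2$ the limit is $\frac19\int|\nabla g|^2/g$, which is positive unless $g$ is constant. So the exponent in Theorem 1 cannot be improved. The Ricci term agrees with what Pennec's small-support expansion [2] suggests.

*Proof.* Only here do we use the classical expansion of the squared distance (see [2, 5]):

$$
e(v,w)=q(v,w)+O\big((|v|+|w|)^5\big),\qquad q(v,w)=-\tfrac13\langle\operatorname{Rm}(v,w)w,v\rangle ,
$$

where $\operatorname{Rm}$ is the curvature tensor. The function $q$ is quadratic in each variable, and $\mathbb E\,q(\xi,w)=-\frac13\langle\operatorname{Ric}w,w\rangle$.

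The remainder $\tilde e=e-q$ vanishes at $v=0$ and at $w=0$ in the same way as $e$. Its fourth derivatives vanish at the origin, so they are $O(|v|+|w|)$. The argument of Step 2 therefore gives

$$
|\nabla_w\tilde e(v,w)|\lesssim|v|^2|w|(|v|+|w|)\qquad(|v|,|w|\le\varepsilon).
$$

Let $u\in T_xM$ satisfy $|u|\lesssim\sigma^4$. Using $|\mu|\lesssim\sigma^2$, and treating $|v|>\varepsilon$ as before, we get

$$
\mathbb E_x|\tilde e(V,\mu)-\tilde e(V,\mu+u)|\lesssim\mathbb E_x\big[\sigma^6|V|^2(|V|+\sigma^2)+|V|^9\big]\lesssim\sigma^9 .
$$

Next, $q(V,\mu)-q(V,\mu+u)$ is a quadratic form in $V$ with coefficients $O(\sigma^6)$, and (2) gives $\mathbb E_x[V\otimes V]=\sigma^2I+O(\sigma^3)$. The posterior mean of this form is thus

$$
\frac{\sigma^2}3\big(2\langle\operatorname{Ric}\mu,u\rangle+\langle\operatorname{Ric}u,u\rangle\big)+O(\sigma^9)=2\langle a,u\rangle+O(\sigma^9),
$$

where $a=\frac{\sigma^2}3\operatorname{Ric}\mu=O(\sigma^4)$. Now (5) reads

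$$
\Phi_x(\delta_T(x))-\Phi_x(\operatorname{Exp}_x(\mu+u))=|a|^2-|u-a|^2+O(\sigma^9).
$$

The choice $u=b-\mu$, allowed by Step 3, bounds $\Phi_x(\delta_T(x))-\min\Phi_x$ from above. The choice $u=a$ bounds it from below. Together they show that it equals $|a|^2+O(\sigma^9)$. Hence

$$
\frac{R(\delta_T)-R(\delta_B)}{\sigma^8}=\frac19\int\big|\operatorname{Ric}(\mu/\sigma^2)\big|^2f\,dx+O(\sigma).
$$

For fixed $x$ and $\xi$, the last two factors of $H$ are $1+O(\sigma^2)$, so $(H-1)/\sigma\to\langle\nabla\log g(x),\xi\rangle$. Since $|H-1|/\sigma\lesssim1+|\xi|$, dominated convergence gives

$$
\frac{\mu(x)}{\sigma^2}=\frac{\mathbb E[\xi(H-1)/\sigma]}{\mathbb EH}\to\nabla\log g(x),\qquad f(x)=g(x)\,\mathbb EH\to g(x).
$$

Both quantities are uniformly bounded, so the integral converges to the stated limit. $\qquad\blacksquare$

## 4. Supplement: the empirical denoiser

Let $\phi_0,\phi_1,\dots$ be a real orthonormal eigenbasis of the Laplace–Beltrami operator, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. Weyl's law [6] gives $1+\lambda_j\asymp j^{2/m}$ for $j\ge1$. Put $\|h\|_{H^r}^2=\sum_j(1+\lambda_j)^r\langle h,\phi_j\rangle^2$, so that $\|h\|_{H^1}^2=\int(h^2+|\nabla h|^2)$.

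Given independent samples $X_1,\dots,X_n$ from $f$, the denoiser of [1] plugs in Hendriks' series estimator [7]:

$$
\hat f=\frac1n\sum_{i=1}^n\sum_{j=0}^{\ell}\phi_j(X_i)\phi_j,\qquad
\hat\mu=\frac{\sigma^2\nabla\hat f}{\max(\hat f,\rho)},\qquad
\hat\delta_T(x)=\operatorname{Exp}_x\hat\mu(x).
$$

**Theorem 3.** *Let $r>1$ and $0<\sigma\le D$. Suppose that $B=\|g\|_\infty$ and $S=\|f\|_{H^r}$ are finite. Take $0<\rho\le\min f$ and $\ell=\lceil\tau\rceil$, where $\tau=(nS^2/B)^{m/(2r+m)}$. Then for every $n\ge1$,*

$$
\mathbb E\int d^2(\hat\delta_T,\delta_T)f\,dx\le C_{M,r}\,\frac{\sigma^2}{\rho^2}\,S^{\frac{2m+4}{2r+m}}\,B^{\frac{4r+m-2}{2r+m}}\,n^{-\frac{2r-2}{2r+m}} .
$$

Theorem 3.17 of [1] is the same bound with $\rho^{-4}$ and $B^{(8r+3m)/(2r+m)}$. It follows from Theorem 3 because $\rho\le1/\operatorname{vol}(M)\le B$. We keep the plug-in strategy of [1], but reduce it to a single $H^1$ estimate.

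*Proof.* Constants now depend only on $M$ and $r$.

*Bounds on $f$ and $\mu$.* For fixed $\sigma$, the functions $p(\cdot\mid\theta)$ are uniformly Lipschitz. By (G3), their gradient at a given $x$ is $\sigma^{-2}p(x\mid\theta)\operatorname{Log}_x\theta$ for almost every $\theta$. Dominated convergence gives $\sigma^2\nabla f=f\mu$, the Tweedie formula of [1].

Identity (1) holds for every $\sigma$. Since $J_x\ge\frac12$ on a ball of fixed radius and $\sigma\le D$, it gives $z\gtrsim1$. Applying (1) again, with $\varphi=1$ and $\varphi=|\cdot|^2$, we get

$$
f\lesssim B,\qquad f|\mu|^2\le f\,\mathbb E_x|V|^2\lesssim B\sigma^2 . \tag{6}
$$

*Reduction to $H^1$.* Since $|\mu|\le D$, we have $d(\hat\delta_T,\delta_T)\lesssim|\hat\mu-\mu|$. For $|\hat\mu|\le2D$ this follows from the smoothness of $\operatorname{Exp}$, and otherwise from $|\hat\mu-\mu|\ge D$.

Put $h=\hat f-f$ and $F=\max(\hat f,\rho)$. Since $f\ge\rho$, we have $|f-F|\le|h|$. The Tweedie formula gives

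$$
\hat\mu-\mu=\frac{\sigma^2\nabla h+(f-F)\mu}{F}.
$$

Using $F\ge\rho$, (6) and $\sigma\le D$, we obtain

$$
\int d^2(\hat\delta_T,\delta_T)f\,dx\lesssim\frac{\sigma^2B}{\rho^2}\,\|h\|_{H^1}^2 . \tag{7}
$$

*Variance and bias.* Since $\phi_0$ is constant,

$$
\mathbb E\|h\|_{H^1}^2=\frac1n\sum_{j=1}^{\ell}(1+\lambda_j)\operatorname{Var}\phi_j(X)+\sum_{j>\ell}(1+\lambda_j)\langle f,\phi_j\rangle^2 .
$$

We check that both terms are $\lesssim Q:=S^2\tau^{-2(r-1)/m}$.

- The second term is at most $(1+\lambda_\ell)^{1-r}S^2\lesssim Q$.
- If $\tau\ge1$, then $\ell\le2\tau$. By (6), $\operatorname{Var}\phi_j(X)\lesssim B$, so the first term is $\lesssim B\tau^{1+2/m}/n=Q$.
- If $\tau<1$, then $\ell=1$ and the first term is $\lesssim1$, while $Q\ge S^2\ge\langle f,\phi_0\rangle^2=1/\operatorname{vol}(M)$.

Finally, $Q=S^{(2m+4)/(2r+m)}(B/n)^{(2r-2)/(2r+m)}$. Taking expectations in (7) completes the proof. $\qquad\blacksquare$
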